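\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\vps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Stability of the Extremal Isolated Horizon/CFT Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vacuum weakly isolated horizon fails to be extremal and isolated by a tensor $E$ on its cross-section. We prove that if $\vps=({\rm diameter})^2\max|E|$ is below a universal constant, then the horizon data lie within $O(\vps)$ of those of the extremal Kerr black hole. No symmetry and no other bound on the geometry are assumed. The Bekenstein-Hawking entropy then equals the Kerr/CFT value $2\pi J$ plus an explicit term linear in $E$, with relative error $O(\vps^2)$. The linear rate is optimal, and both statements fail if the squared diameter is replaced by the area.
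\end{abstract}

\maketitle

\section{Introduction}

The Kerr/CFT correspondence \cite{GHSS} obtains the entropy of an extremal Kerr black hole from the asymptotic symmetries of its near-horizon (NHEK) geometry \cite{BH}. Wu and Tian \cite{WT} observed that the argument needs only data on the horizon. Using the uniqueness theorem of \cite{Haj,LP}, they identified the near-horizon geometry of an axisymmetric, vacuum, extremal isolated horizon with NHEK, even in a non-stationary space-time. They left general weakly isolated horizons open. The electrovac case was treated in \cite{ZTW}; see also \cite{Booth}.

Axial symmetry has since been removed from the uniqueness theorem. Following \cite{JK}, Chru\'sciel, Szybka and Tod \cite{CST} obtained uniqueness near Kerr, treating seven Fourier modes numerically. Dunajski and Lucietti \cite{DL} then proved that the extremal Kerr horizon is the only solution of the vacuum horizon equation on $S^2$. Extensions to matter are given in \cite{CKL,KS}. All these theorems concern exact solutions. The closest approximate result that we know is due to Gabach Clement and Reiris \cite{GR}. It says that a stable \emph{axisymmetric} horizon with area close to $8\pi|J|$ is close to the extremal Kerr horizon.

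The horizon equation does not hold on a general weakly isolated horizon, nor on an isolated horizon of small positive temperature. Does a horizon that nearly satisfies it have to be nearly Kerr? This does not follow from uniqueness, because approximate solutions can degenerate. Indeed, we shall exhibit non-rotating horizons that satisfy the equation arbitrarily well in units of their area. Our main result is that the answer is yes, with the optimal rate, when the error is measured in units of the diameter. The theorem of \cite{DL}, which we use to identify a limit, is the case of zero error.

Sec.~\ref{WIH} defines the error and states the stability theorem. Sec.~\ref{limit} shows that horizons cannot degenerate as the error tends to zero. Sec.~\ref{CFT} proves the linear estimate, derives the entropy formula and shows that the results are sharp. Sec.~\ref{conclude} contains some remarks. We set $G=\hbar=1$.

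\section{Weakly Isolated Horizon and Its Near-Horizon Geometry}
\label{WIH}

We follow \cite{ABL}.

\begin{definition}
Let $\cH\simeq S^2\times\mathbb R$ be a non-expanding null hypersurface in a vacuum space-time, with null normal $l$ and induced connection ${\cal D}$, so that ${\cal D}_al^b=\omega_al^b$. It is a {\bf weakly isolated horizon} (WIH) if $\cL_l\omega=0$, and an {\bf isolated horizon} (IH) if $[\cL_l,{\cal D}]=0$. It is {\bf extremal} if the surface gravity $\kappa=\omega_al^a$ vanishes.
\end{definition}

Fix a cross-section and drag it along $l$. Let $h$ be its metric, with connection $\nabla$, Gaussian curvature $K$, area $A$ and diameter $d$. From now on $\omega$ denotes the pull-back of the rotation form to the section. Let $S_{AB}$ be the second fundamental form along the other null normal $n$, with $l\cdot n=-1$. On a WIH the vacuum equations give \cite{ABL}
\begin{equation}\label{E}
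\cL_lS_{AB}+\kappa S_{AB}=E_{AB}:=\nabla_{(A}\omega_{B)}+\omega_A\omega_B-\tfrac12Kh_{AB},
\end{equation}
and $\cH$ is an IH exactly when $\cL_lS=0$. Thus $E=\cL_lS$ on an extremal WIH, and $E=\kappa S$ on an IH. Every smooth pair $(h,\omega)$ occurs on some extremal WIH \cite{Lew}.

\begin{definition}
The {\bf defect} of smooth data $(h,\omega)$ on $S^2$ is $\vps=\delta d^2$, where $\delta=\max|E|_h$.
\end{definition}

The defect is unchanged by constant rescalings of $h$. The near-horizon metric attached to the data is, up to sign conventions, that of \cite{WT}:
\begin{equation}\label{NH}
g[h,\omega]=(K+|\omega|^2)r^2\dd u^2+2\,\dd u\,\dd r-4r\,\omega\,\dd u+h .
\end{equation}
On an extremal WIH the angular part of the space-time metric is $h-2r(S|_{u=0}+uE)+O(r^2)$. The term $-2urE$ survives the scaling $(u,r)\to(u/\lambda,\lambda r)$. Hence (\ref{NH}) can be the exact scaling limit only if $E=0$, and for a general WIH one must look for an estimate.

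The extremal Kerr data of area $4\pi$ are, for $-1\le x\le1$,
\begin{equation}\label{Kerr}
h_0=\frac{\dd x^2}{P_0}+P_0\,\dd\phi^2,\qquad
\omega_0=\frac{x\,\dd x+P_0\,\dd\phi}{1+x^2},\qquad P_0=\frac{2(1-x^2)}{1+x^2}.
\end{equation}
With $r=(1+x^2)\varrho$ they give the NHEK metric
\[
g[h_0,\omega_0]=(1+x^2)(-2\varrho^2\dd u^2+2\,\dd u\,\dd\varrho)+P_0^{-1}\dd x^2+P_0(\dd\phi-2\varrho\,\dd u)^2 .
\]
The uniqueness theorem \cite[Theorem 1.2]{DL} states that every smooth solution of $E=0$ on $S^2$ is (\ref{Kerr}), up to a diffeomorphism and a constant rescaling of $h$. We strengthen it as follows.

\begin{theorem}\label{main}
There are universal constants $\vps_0>0$ and $C_q$, $1<q<\infty$, with the following property. Let $(h,\omega)$ be any smooth data on $S^2$ with $\vps\le\vps_0$, scaled so that $A=4\pi$. Then, after a diffeomorphism,
\begin{equation}\label{est}
h=e^{2\rho}h_0,\qquad\omega=\omega_0+\alpha,\qquad
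\|\rho\|_{W^{2,q}}+\|\alpha\|_{W^{1,q}}\le C_q\,\vps .
\end{equation}
In particular, the coefficients $h$, $\omega$ and $K+|\omega|^2$ of (\ref{NH}) differ from those of NHEK by $O(\vps)$ in $C^1$, $C^0$ and $L^q$ respectively.
\end{theorem}

We need a complex form of (\ref{E}). In conformal coordinates $h=e^{2\sigma}(\dd s^2+\dd\theta^2)$, put
\[
D=\partial_s+i\partial_\theta,\quad z=\omega_s+i\omega_\theta,\quad
\tau={\rm tr}_hE,\quad\chi=e^{-2\sigma}(E_{ss}-E_{\theta\theta}+2iE_{s\theta}).
\]
Then $|\tau|,|\chi|\le2\delta$, and the trace-free and trace parts of (\ref{E}) are
\begin{eqnarray}
Dz&=&2zD\sigma-z^2+e^{2\sigma}\chi,\label{TF}\\
-D\bar D\sigma&=&\re\bar Dz+|z|^2-e^{2\sigma}\tau.\label{TR}
\end{eqnarray}
The Hodge decomposition $\omega=\dd\re\xi+\star\dd\,{\rm Im}\,\xi$ defines a complex function $\xi$ on $S^2$, up to a constant, with $D\xi=z$. Set
\begin{equation}\label{Psi}
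\Phi=e^\xi,\qquad\Psi=e^{-2\sigma}(\bar Dz+|z|^2)=K+\tau+i\star\dd\omega .
\end{equation}
These global functions obey
\begin{eqnarray}
D(e^{-2\sigma}\Phi z)&=&\Phi\chi,\label{hol1}\\
D(\Phi^3\Psi)&=&\Phi^3\left[\bar D\chi+(2\bar D\sigma+\bar z)\chi+2\tau z\right].\label{hol2}
\end{eqnarray}
The first identity restates (\ref{TF}). For the second, apply $D$ to $e^{2\sigma}\Psi=\bar Dz+|z|^2$ and use (\ref{TF}) for $Dz$. Then substitute $\bar Dz=e^{2\sigma}\Psi-|z|^2$, its conjugate, and $2D\bar D\sigma=e^{2\sigma}(2\tau-\Psi-\bar\Psi)$. The result is $D\Psi+3z\Psi=\bar D\chi+(2\bar D\sigma+\bar z)\chi+2\tau z$. For $E=0$ both identities are known \cite{CST,DKLS}.

\section{The Limit of Vanishing Defect}
\label{limit}

The first lemma is Pogorelov's argument for stable surfaces \cite{Pog}.

\begin{lemma}\label{area}
If $\vps\le1/4$, then $\delta A\le4\pi\vps$ and $\int|\omega|^2\dd A=4\pi+O(\vps)$.
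\end{lemma}

\noindent{\it Proof.} Multiply $\tau=\dv\omega+|\omega|^2-K$ by $\psi^2$ and integrate. Completing the square gives
\[
\int(|\nabla\psi|^2+K\psi^2)\ge-2\delta\int\psi^2 .
\]
Take $\psi=1-t/R$, where $t$ is the distance from a point and $R=\max t\le d$. Let $L(t)$ be the length of the level set, and $G(t)$ the total curvature of the ball of radius $t$. The Fiala-Hartman inequality \cite{Har} gives $L(t)\le2\pi t-\int_0^tG$ for almost every $t<R$. Therefore
\[
\int K\psi^2=\frac2{R^2}\int_0^R\!\!\int_0^tG\le2\pi-\frac{2A}{R^2}.
\]
Since $\int|\nabla\psi|^2=A/R^2$, we get $A(1-2\vps)\le2\pi d^2$. This is the first claim. The second follows by integrating $\tau$ and using Gauss-Bonnet. \hfill$\Box$

\medskip
A {\it frame} is a conformal identification of the section with the unit round sphere $(S^2,h_*)$. In a frame we write $h=e^{2\sigma}h_*$. We rescale $h$ and shift $\xi$ so that $\sigma$ and $\xi$ have zero mean with respect to $h_*$. Jensen's inequality gives $A\ge4\pi$, so $\delta\le\vps$ in this normalization. In stereographic charts this $\sigma$ differs from the one in (\ref{TF}) by a fixed smooth function.

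\begin{lemma}\label{cpt}
Take data with $\vps_n\to0$, in arbitrary frames. After passing to a subsequence, the measures $\mu_n=|\omega_n|^2\dd A_n$ converge weakly to a measure $\mu$ of mass $4\pi$, and the following hold. Let $\Sigma$ be the set of atoms of $\mu$ of mass at least $2\pi$.
\begin{enumerate}
\item On compact subsets of $S^2\setminus\Sigma$, the pair $(\sigma_n,\omega_n)$ converges in $C^1\times C^0$ to a smooth solution of $E=0$. In particular, $\mu$ has no atoms outside $\Sigma$.
\item In the limit, $\Phi^3\Psi$ is constant, $\xi\in W^{1,2}(S^2)$, and $\sigma+\re\xi$ is the Green potential of $\mu$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof.} By Lemma~\ref{area}, $\xi_n$ is bounded in $W^{1,2}$. Trudinger's inequality then bounds $\Phi_n^{\pm1}$ in every $L^q$, $q<\infty$. By (\ref{TR}), $U_n=\sigma_n+\re\xi_n$ satisfies
\[
(1-\Delta_*U_n)\,\dd A_*=\mu_n-\tau_n\dd A_n,\qquad\int|\tau_n|\,\dd A_n\to0 .
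\]
So $U_n$ converges to the Green potential of $\mu$, and $\sigma_n$ is bounded in $W^{1,p}$ for every $p<2$.

It follows that the right side of (\ref{hol2}) is $\bar D(\Phi^3\chi)$ plus terms of size $O(\delta_n)$ in $L^p$, for every $p<2$. It is therefore $O(\delta_n)$ in $W^{-1,q}$ for every $q<\infty$. The operator $D$ is elliptic, and on $S^2$ it annihilates only constants. Hence there are constants $c_n$ with
\begin{equation}\label{cn}
\|\Phi_n^3\Psi_n-c_n\|_{L^q(h_*)}\le C_q\delta_n .
\end{equation}

A point outside $\Sigma$ is the centre of a closed disc of $\mu$-measure less than $2\pi$. The Brezis-Merle estimate \cite{BM}, which is Jensen's inequality applied to the Green potential, bounds $e^{2U_n}$ in $L^p$ on a smaller disc, for some $p>1$. Decreasing $p$, the same holds for $e^{2\sigma_n}$ and $e^{2\sigma_n}\Phi_n^{-3}$.

Along a subsequence $\sigma_n$ and $\xi_n$ converge almost everywhere. Thus $e^{2\sigma_n}\Phi_n^{-3}$ converges in $L^1$ on the disc to a function that is nonzero almost everywhere. On the other hand, $e^{2\sigma_n}\Psi_n=\bar Dz_n+|z_n|^2$ is bounded as a distribution. By (\ref{cn}), the sequence $c_n$ is bounded.

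Consequently $K_n=\re\Psi_n-\tau_n$ is bounded in every $L^q$. The equation $-D\bar D\sigma=Ke^{2\sigma}$ bounds $\sigma_n$ locally, first in $W^{2,p}\subset C^0$ for some $p>1$, and then in every $W^{2,q}$. Next, (\ref{hol1}) bounds $e^{-2\sigma_n}\Phi_nz_n$ locally in every $W^{1,q}$. This bounds in turn $z_n$ in $L^q$, $\xi_n$ in $W^{1,q}$, and $z_n$ in $W^{1,q}$. The convergence follows from the Arzel\`a-Ascoli theorem. The limit solves (\ref{TF}) and (\ref{TR}) with $\chi=\tau=0$, so it is smooth by elliptic regularity. Constancy of $\Phi^3\Psi$ follows from (\ref{cn}). \hfill$\Box$

\medskip
So far only $\delta A\to0$ has been used. The diameter enters in the next result, which is the central step.

\begin{proposition}\label{noneck}
If $\vps_n\to0$, then in suitable frames a subsequence converges in $C^1\times C^0$, on the whole sphere, to a smooth solution of $E=0$.
\end{proposition}

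\noindent{\it Proof.} By Hersch's lemma \cite{Her}, choose frames in which $\mu_n$ has its centre of mass at the origin of $\mathbb R^3$. If $\Sigma$ is empty, Lemma~\ref{cpt} gives the result. Otherwise $\mu$ has an atom of mass at least $2\pi$ at some point $p$. The balance condition then forces $\mu$ to consist of two atoms of mass $2\pi$, at $p$ and $-p$. We show that this is impossible.

\medskip\noindent{\it Step 1: two caps and a neck.} Among the round discs centred in the closed hemisphere around $p$ and having $\mu_n$-measure at least $\pi$, choose one of least radius. Do the same at $-p$. The radii tend to zero and the centres tend to $\pm p$. A M\"obius map tending to the identity makes the centres antipodal.

Use cylinder coordinates $(s,\theta)\in\mathbb R\times S^1$ with the centres at $s=\mp\infty$. Let $s=s_n^\mp$ be the circles about the centres with the chosen radii, so that $s_n^+-s_n^-\to\infty$. The frame {\it centred at} $s_0$ is the one whose equator is $s=s_0$.

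In the frames centred at $s_n^-$, the limit measure has mass at least $2\pi$ at $s=+\infty$. The complementary plane carries a mass $m\in[\pi,2\pi]$. By minimality of the radius, it contains no atom heavier than $\pi$. Lemma~\ref{cpt} therefore gives a smooth solution on this plane, which we call a {\it cap}.

Now centre the frames at $s_n^-+R_n$, with $R_n\to\infty$ sufficiently slowly. The limit measure has an atom of mass exactly $m$ at $s=-\infty$, so Lemma~\ref{cpt} forces $m=2\pi$. In the same way there is a cap of mass $2\pi$ at the other end.

Suppose $s_n-s_n^-\to\infty$ and $s_n^+-s_n\to\infty$. In the frames centred at $s_n$, the limit measure has mass $2\pi$ at each pole. By Lemma~\ref{cpt}, the limit has $\omega=0$ and $\xi=0$, and its metric is a constant multiple of $\dd s^2+\dd\theta^2$. From now on $\sigma$ and $z$ refer to the cylinder coordinates. We conclude that for each $\eta>0$ there is an $R$ such that, for all large $n$,
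\begin{equation}\label{small}
|z|+|\partial\sigma|\le\eta\quad\hbox{on}\quad[s_-,s_+]:=[s_n^-+R,\ s_n^+-R].
\end{equation}
In particular $|z|+|\partial\sigma|\to0$ at the open end of each cap. Fix a small absolute constant $\eta\le1/8$, and drop the index $n$.

\medskip\noindent{\it Step 2: the non-axisymmetric modes.} Write $\langle\cdot\rangle$ for the mean over $\theta$, and a tilde for the part with zero mean. Put
\[
f=e^{\langle\sigma\rangle},\qquad T^2=\langle|\tilde z|^2+|\partial\tilde\sigma|^2\rangle,\qquad w_\pm=e^{-|s-s_\pm|}.
\]
By (\ref{small}), $|f'/f|\le\eta$ and $|\sigma-\ln f|\le\pi\eta$. Hence $\delta f^2\le C\delta A\to0$. We claim that
\begin{equation}\label{T}
T^2\le C(w_-+w_++\delta f^2)\quad\hbox{on }[s_-+1,s_+-1].
\end{equation}

Equations (\ref{TF}) and (\ref{TR}) give
\[
D\tilde z=F_1,\qquad D\bar D\tilde\sigma=-\re\bar D\tilde z+F_2,\qquad
\langle|F_j|^2\rangle^{1/2}\le C(\eta T+\delta f^2).
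\]
Let $W=e^{-|s-s_0|/2}$, and let $v$ have compact support and zero mean on each circle. In $L^2$ norms,
\[
\|Wv\|\le\|\partial_\theta(Wv)\|\le\|D(Wv)\|\le\|WDv\|+\tfrac12\|Wv\| ,
\]
so $\|Wv\|\le2\|WDv\|$. If $v$ is real and $D\bar Dv=\partial\cdot X+F$, multiply by $W^2v$ and integrate. Since $|(W^2)'|\le W^2$ and $\int W^2|v||v_s|\le\frac12\|W\partial v\|^2$, we get $\|W\partial v\|\le C(\|WX\|+\|WF\|)$.

Apply these two estimates to $\tilde z$ and $\tilde\sigma$, cut off within unit distance of $s_\pm$. For small $\eta$ the term $\eta T$ is absorbed, leaving
\[
\int_{s_-}^{s_+}W^2T^2\,\dd s\le C\left(w_-+w_++\delta^2f^4\right)\big|_{s=s_0}.
\]
Interior estimates for $\tilde z$ in $H^1$ and $\tilde\sigma$ in $H^2$, followed by the trace theorem, bound $T(s_0)^2$ by $C\int_{s_0-1}^{s_0+1}(T^2+\delta^2f^4)\,\dd s$. This proves (\ref{T}).

\medskip\noindent{\it Step 3: the averaged equations.} Put $k=f'/f$, $\zeta=\langle z\rangle=a+ib$ and $y=a-k$. Averaging (\ref{TF}) and (\ref{TR}) gives
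\[
\zeta'=2k\zeta-\zeta^2+{\cal E},\qquad(k+a)'=-|\zeta|^2+{\cal E}.
\]
By (\ref{T}), each error ${\cal E}$ is $O(w_-+w_++\delta f^2)$. Two consequences are
\begin{eqnarray}
H'&=&-3y|\zeta|^2+{\cal E},\qquad H:=|\zeta|^2+\tfrac12(k+a)^2,\label{H}\\
y'-ky&=&-y^2+ky+3k^2+3b^2+{\cal E}\nonumber\\
&\ge&-2y^2-C_1(w_-+w_++\delta f^2),\label{Ric}
\end{eqnarray}
where $C_1>0$ is an absolute constant. Set $M=4C_1$.

\medskip\noindent{\it Step 4: the sign of $y$ on a cap.} Consider the first cap, with $s$ measured from $s_-$. There (\ref{H}) holds with ${\cal E}=O(e^{-s})$, and $H\to0$ as $s\to\infty$. We claim that $y(s)>Me^{-s}$ for some arbitrarily large values of $s$.

If not, then $H'\ge-Ce^{-s}$ for large $s$, and integration from infinity gives $H\le Ce^{-s}$. Thus $k$ and $\zeta$ decay exponentially, and $\langle\sigma\rangle$ and $\langle\xi\rangle$ have finite limits. On the bands $[s,s+1]\times S^1$, the oscillation of $\sigma$ and the Dirichlet energy of $\xi$ tend to zero. By Trudinger's inequality, the integral of $e^{2\sigma}\Phi^{-3}$ over these bands tends to a nonzero limit.

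However, the integral of $e^{2\sigma}\Psi=\bar Dz+|z|^2$ over the bands tends to zero. The constant $\Phi^3\Psi$ must therefore vanish, and so $K=0$ on the cap. For a smooth flat metric on the plane, the mean value property gives $k\equiv1$. This contradicts $k\to0$ and proves the claim.

The reflection $(s,\theta)\to(-s,-\theta)$ reverses the sign of $y$, so the opposite inequality holds on the second cap. We can therefore choose $s_1=s_-+t_1$ and $s_2=s_+-t_2$, with $t_1,t_2\ge1$ independent of $n$, with two properties. First, $w_\pm\le1/(8M)$ on $[s_1,s_2]$. Second, the function
\[
Z=(y-Mw_-+Mw_+)/f
\]
satisfies
\begin{equation}\label{signs}
\lim_{n\to\infty}(fZ)(s_1)>0,\qquad\lim_{n\to\infty}(fZ)(s_2)<0 .
\end{equation}

\medskip\noindent{\it Step 5: the neck is too short.} Insert $y^2\le2f^2Z^2+2M^2(w_-^2+w_+^2)$ into (\ref{Ric}). On $[s_1,s_2]$ this gives
\[
Z'\ge-f(4Z^2+C_1\delta)+\sum_\pm\frac{w_\pm}f\left[(1-\eta)M-C_1-4M^2w_\pm\right],
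\]
and the square brackets are non-negative. In terms of $t=\int_{s_1}^sf\,\dd s$ we obtain
\[
\frac{\dd Z}{\dd t}\ge-4Z^2-C_1\delta,\qquad Z|_{t=0}>0 .
\]
Every curve from the circle $s_1$ to the circle $s_2$ has length at least $e^{-\pi\eta}t(s_2)$. Hence $t(s_2)\le2d$, and $f(s_2)\le Cd$ because $|f'/f|\le\eta$. As $\delta d^2\to0$, comparison with the Riccati equation gives
\[
Z(s_2)\ge-\tfrac12\sqrt{C_1\delta}\,\tan\!\big(2\sqrt{C_1\delta}\;t(s_2)\big)\ge-C\delta d .
\]
Thus $(fZ)(s_2)\ge-C\vps_n\to0$, which contradicts (\ref{signs}). \hfill$\Box$

\section{The Distance to NHEK and the CFT Entropy}
\label{CFT}

For $h=e^{2\rho}h_0$ and $\omega=\omega_0+\alpha$, the tensor $E$ is exactly quadratic in the perturbation:
\begin{equation}\label{quad}
E_{AB}={\cal P}(\rho,\alpha)_{AB}+\alpha_A\alpha_B-2\alpha_{(A}\partial_{B)}\rho+h_0(\alpha,\dd\rho)\,(h_0)_{AB}.
\end{equation}
Here ${\cal P}$ is linear. Its trace-free part is a Cauchy-Riemann operator on $\alpha$, plus terms of first order in $\rho$ and of order zero in $\alpha$. The leading part of its trace is $\Delta\rho+\dv\alpha$. The two elliptic estimates combine to give
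\begin{equation}\label{ell}
\|\rho\|_{W^{2,q}}+\|\alpha\|_{W^{1,q}}\le C_q\left(\|{\cal P}(\rho,\alpha)\|_{L^q}+\|(\rho,\alpha)\|_{L^q}\right).
\end{equation}
In particular, $\ker{\cal P}$ is finite-dimensional and consists of smooth fields. The next lemma is the linearized rigidity studied in \cite{JK,CST}. We give an analytic proof, based on the identity of \cite{DL} with the error terms retained.

\begin{lemma}\label{ker}
The kernel of ${\cal P}$ is spanned by the constant rescaling of $h_0$ and the Lie derivatives of $(h_0,\omega_0)$ along conformal Killing fields.
\end{lemma}

\noindent{\it Proof.} For any data there is a function $N>0$, unique up to scale, such that $Y=2N^2\omega-\dd(N^2)$ is divergence-free \cite{DL}. The tensor $B_{AB}=\nabla_{(A}Y_{B)}$ is then trace-free, and
\begin{equation}\label{EN}
2N^2E=B+2N\nabla\nabla N+\frac{Y\otimes Y}{2N^2}-N^2Kh .
\end{equation}
Integration by parts gives
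\[
\int2NB^{AB}\nabla_A\nabla_BN=2\int Y(N)(\Delta N-KN),\qquad
\int\frac{B(Y,Y)}{2N^2}=\int\frac{|Y|^2Y(N)}{2N^3}.
\]
By the trace of (\ref{EN}), these two integrals add up to $2\int N\tau\,Y(N)$. Contracting (\ref{EN}) with $B$, we therefore find
\begin{equation}\label{DLid}
\int|B|^2=2\int N^2E^{AB}B_{AB}-2\int N\tau\,Y(N).
\end{equation}
For the Kerr data, $N^2=1+x^2$ and $Y=2\partial_\phi$, so $B=0$ and $Y(N)=0$.

Let $(\rho,\alpha)\in\ker{\cal P}$. Since ${\cal P}$ commutes with $\partial_\phi$, we may assume that $(\rho,\alpha)$ contains only the Fourier modes $e^{\pm im\phi}$, for one $m\ge0$. The data $(e^{2t\rho}h_0,\omega_0+t\alpha)$ have $E=O(t^2)$. A dot will denote the $t$-derivative at $t=0$.

\medskip\noindent{\it The case $m\ne0$.} Keep $\int N^2\dd A_0$ fixed. Then $N$ is smooth in $t$, because $N^2$ spans the one-dimensional kernel of an elliptic operator. Moreover $\dot N$ and $\dot Y$ contain only the modes $\pm m$. The right side of (\ref{DLid}) is $O(t^3)$, so $\dot B=0$. This reads
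\[
2\cL_{\partial_\phi}\dot h+\cL_{\dot Y}h_0=0 .
\]
Since $\cL_{\partial_\phi}$ is invertible on these modes, we can write $\dot Y=-2\cL_{\partial_\phi}X$ and conclude that $\dot h=\cL_Xh_0$. As $\dot h=2\rho h_0$, the field $X$ is conformal Killing. Subtracting the Lie derivative along $X$, we may assume $\rho=0$.

Now $\dot Y$ is a Killing field of $h_0$ with $m\neq0$, so it vanishes. With $v=\dot N/N$ we get $\alpha=\dd v-vY/N^2$. The linearized trace equation $\dv\alpha+2\omega_0\cdot\alpha=0$ becomes
\[
\dv(N^2\nabla v)=v|Y|^2/N^2 .
\]
Multiplying by $v$ and integrating shows that $v=0$. Hence $\alpha=0$.

\medskip\noindent{\it The case $m=0$.} Rescale to area $4\pi$ and use the area coordinate $x$. Then $h=\dd x^2/P+P\dd\phi^2$, with $P(\pm1)=0$ and $P'(\pm1)=\mp2$. For such axisymmetric data,
\begin{equation}\label{axi}
\frac{\Phi'}\Phi=\omega_x+\frac{i\omega_\phi}P,\qquad\chi=\frac{P\Phi''}\Phi,\qquad
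\tau=(P\omega_x)'+P\Big|\frac{\Phi'}\Phi\Big|^2+\frac{P''}2 .
\end{equation}
Normalize $\Phi(0)=1$ and work modulo $t^2$. Then $\chi=0$ gives $\Phi=1+\lambda x$. With $\Gamma=|\Phi|^2$ and $Q=P\Gamma$, the equation $\tau=0$ becomes
\[
Q''\Gamma-Q'\Gamma'+Q\Gamma''=0 .
\]
Its derivative is $Q'''\Gamma=0$, so $Q=Q_0(1-x^2)$. The conditions at the poles give $Q_0=\Gamma(1)=\Gamma(-1)$, hence $\re\lambda=0$. The equation at $x=0$ gives $|\lambda|=1$. Thus $\lambda=i$ and $P=P_0$ modulo $t^2$. The perturbation is a rescaling plus a Lie derivative, and the vector field is conformal Killing because $\dot h$ is proportional to $h_0$. \hfill$\Box$

\medskip\noindent{\it Proof of Theorem~\ref{main}.} Fix $\gamma>0$. If $\vps$ is small enough, then after a diffeomorphism and a rescaling the data have the form (\ref{est}) with $\|\rho\|_{C^1}+\|\alpha\|_{C^0}\le\gamma$. Otherwise there would be a sequence of counterexamples with $\vps_n\to0$, contrary to Proposition~\ref{noneck} and the uniqueness theorem of \cite{DL}.

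Let $\Pi$ be the $L^2$ projection onto $\ker{\cal P}$. Act on the data by conformal diffeomorphisms and constant rescalings, and then apply $\Pi$. The resulting map on this finite-dimensional group depends continuously, in $C^1$, on $(\rho,\alpha)\in C^0$, since the group action can be moved onto the smooth kernel elements. By Lemma~\ref{ker}, its differential at the identity is surjective when $(\rho,\alpha)=0$. By the implicit function theorem, a group element near the identity arranges $\Pi(\rho,\alpha)=0$, and the data remain small in $C^1\times C^0$.

On $\ker\Pi$ the last term of (\ref{ell}) can be dropped, by the usual compactness argument. Equation (\ref{quad}) then gives
\[
\|\rho\|_{W^{2,q}}+\|\alpha\|_{W^{1,q}}\le C_q\left(\delta+\|(\dd\rho,\alpha)\|_{C^0}^2\right),
\]
where $\delta\le C\vps$ by Lemma~\ref{area}. For $q=4$ the left side controls $\|(\dd\rho,\alpha)\|_{C^0}$, so the quadratic term is absorbed when $\gamma$ is small. This fixes $\vps_0$ and shows that $\|(\dd\rho,\alpha)\|_{C^0}\le C\vps$. The estimate for every $q$ follows. Restoring $A=4\pi$ changes $\rho$ by a constant of size $O(\vps)$. \hfill$\Box$

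\medskip
We turn to the entropy. Let $\langle\cdot\rangle$ now denote the average over $\phi$ in the coordinates of Theorem~\ref{main}. The vector field
\[
\varphi=\langle e^{2\rho}\rangle e^{-2\rho}\,\partial_\phi
\]
preserves the area form of $h$ and has closed orbits of period $2\pi$. Define the angular momentum, with the orientation that makes it positive, by
\[
J=\frac1{8\pi}\int\omega(\varphi)\,\dd A .
\]
When $\rho$ is independent of $\phi$, the field $\varphi$ is Killing and $J$ is the Komar integral. The Kerr/CFT prescription \cite{GHSS} assigns $c_L=12J$ and $T_L=1/2\pi$ to NHEK, and the Cardy formula gives $S_{\rm CFT}=\frac{\pi^2}3c_LT_L=2\pi J$.

\begin{theorem}\label{ent}
For data of any area with $\vps\le\vps_0$,
\begin{equation}\label{S}
\frac A4=2\pi J-\frac A{32\pi}\int(1+x^2)\,{\rm tr}\,E\;\dd A+O(\vps^2A).
\end{equation}
In particular, $|S_{\rm BH}-S_{\rm CFT}|\le C\vps\,S_{\rm BH}$. The constants are universal.
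\end{theorem}

\noindent{\it Proof.} Scale to $A=4\pi$. The averaged data $(\langle e^{2\rho}\rangle h_0,\langle\omega\rangle)$ have the same $A$ and $J$, and satisfy the bound in (\ref{est}) up to a constant factor. We have
\[
\tau\,\dd A=(\dv_0\omega+|\omega|_0^2-K_0+\Delta_0\rho)\,\dd A_0 .
\]
Also $\frac12\ln\langle e^{2\rho}\rangle=\langle\rho\rangle+O(\vps^2)$ and $\langle|\omega|_0^2\rangle=|\langle\omega\rangle|_0^2+O(\vps^2)$, uniformly. After integrating $\Delta_0$ by parts, we see that averaging changes $\int(1+x^2)\tau\,\dd A$ by $O(\vps^2)$.

The area coordinate of the averaged metric differs from $x$ by $O(\vps)$, and the averaged data have $\int|\tau|\,\dd A=O(\vps)$. We may therefore take $x$ to be that area coordinate, at the cost of another $O(\vps^2)$. Integrating (\ref{axi}) by parts and completing the square, we find
\[
\int_{-1}^1(1+x^2)\tau\,\dd x=-4+2\int_{-1}^1\omega_\phi\,\dd x
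+\int_{-1}^1(1+x^2)P\left|\frac{\Phi'}\Phi-\frac{x+i}{1+x^2}\right|^2\dd x .
\]
The last integral is $O(\vps^2)$ by (\ref{est}), and $\int\omega_\phi\,\dd x=4J$. Hence $\int(1+x^2)\tau\,\dd A=-8\pi(1-2J)+O(\vps^2)$, which is (\ref{S}). \hfill$\Box$

\medskip
On an IH, ${\rm tr}\,E=\kappa\,\theta_{(n)}$, where $\theta_{(n)}$ is the ingoing expansion. The correction in (\ref{S}) is then linear in the Hawking temperature, like the right-moving entropy of near-extremal Kerr \cite{CL}. On an extremal WIH, ${\rm tr}\,E=\cL_l\theta_{(n)}$, and the correction measures the time dependence of the horizon.

It remains to show that the theorems are sharp.

\medskip\noindent{\it The rate.} The data $(h_0,(1-t)\omega_0)$ have $\vps=O(t)$. The invariant $\int|\omega|^2\dd A=4\pi(1-t)^2$ shows that they stay at a distance of order $t$ from the Kerr data, in every choice of coordinates. Their Komar angular momentum is $(1-t)A/8\pi$. So neither $O(\vps)$ bound can be improved.

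\medskip\noindent{\it The diameter.} Let $N(t)$ solve $N''=1/(2N^2)$ with $N(0)=1$ and $N'(0)=0$. Then $N'^2=1-1/N$. Put
\[
h=\dd t^2+f^2\dd\phi^2,\qquad f=2N',\qquad\omega=\dd\ln N .
\]
This is the Euclidean Schwarzschild cigar, a known static solution \cite{CRT}. It is smooth at $t=0$. Since $f''/f=-N^{-3}$, the two nontrivial orthonormal components of $E$ are
\[
\frac{N''}N+\frac{f''}{2f}=0,\qquad\frac{f'N'}{fN}+\frac{f''}{2f}=0 .
\]
For large $t$, the $j$-th derivatives of $f-2$ and $N'/N$ are $O(t^{-1-j})$. Cut off both functions smoothly between $t=L$ and $t=2L$, and double the surface across $t=3L$. We obtain smooth data on $S^2$ with $\delta=O(L^{-2})$ and $A=O(L)$, so $\delta A\to0$ as $L\to\infty$. Yet $\omega$ is exact, so $J=0$ for every area-preserving vector field. Both theorems therefore fail if $d^2$ is replaced by $A$.

\section{Concluding Remarks}
\label{conclude}

We have shown that the identification of an extremal isolated horizon with NHEK, and the resulting match of entropies, persist for all vacuum weakly isolated horizons of small defect. This class includes near-extremal isolated horizons and slowly varying extremal ones, without any symmetry. Conversely, Theorem~\ref{ent} implies a universal lower bound for the defect of a non-rotating horizon. On a non-rotating IH it is a lower bound for $|\kappa|\,d^2\max|S|$.

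The theorems concern the horizon data and the metric (\ref{NH}) built from them. They do not assert convergence of the rescaled space-time away from $\cH$. The values of $c_L$ and $T_L$ are taken from \cite{GHSS}, and we have not constructed a dual field theory. The constant $\vps_0$ comes from a compactness argument and is not explicit. Since the proofs use only the pair $(h,\omega)$, weak matter fields can be included in $E$. A charge or cosmological constant of order one would require a new analysis of the neck, and we leave that problem open.

\begin{thebibliography}{99}
\bibitem{GHSS} M. Guica, T. Hartman, W. Song and A. Strominger, Phys. Rev. D {\bf 80}, 124008 (2009).
\bibitem{BH} J. Bardeen and G. T. Horowitz, Phys. Rev. D {\bf 60}, 104030 (1999).
\bibitem{WT} X.-N. Wu and Y. Tian, arXiv:0904.1554.
\bibitem{Haj} P. H\'aj\'{\i}\v cek, Commun. Math. Phys. {\bf 36}, 305 (1974).
\bibitem{LP} J. Lewandowski and T. Paw\l owski, Class. Quantum Grav. {\bf 20}, 587 (2003).
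\bibitem{ZTW} C.-Y. Zhang, Y. Tian and X.-N. Wu, arXiv:1311.3384.
\bibitem{Booth} I. Booth, arXiv:1207.6955.
\bibitem{JK} J. Jezierski and B. Kami\'nski, arXiv:1206.5136.
\bibitem{CST} P. T. Chru\'sciel, S. J. Szybka and P. Tod, arXiv:1707.01118.
\bibitem{DL} M. Dunajski and J. Lucietti, arXiv:2306.17512.
\bibitem{CKL} A. Colling, D. Katona and J. Lucietti, {\it Rigidity of the extremal Kerr-Newman horizon}, Lett. Math. Phys. {\bf 115} (2025).
\bibitem{KS} W. Kami\'nski and A. Szereszewski, arXiv:2608.30759.
\bibitem{GR} M. E. Gabach Clement and M. Reiris, arXiv:1306.1019.
\bibitem{ABL} A. Ashtekar, C. Beetle and J. Lewandowski, Class. Quantum Grav. {\bf 19}, 1195 (2002).
\bibitem{Lew} J. Lewandowski, Class. Quantum Grav. {\bf 17}, L53 (2000).
\bibitem{DKLS} D. Dobkowski-Ry\l ko, W. Kami\'nski, J. Lewandowski and A. Szereszewski, arXiv:1807.05934.
\bibitem{Pog} A. V. Pogorelov, Soviet Math. Dokl. {\bf 24}, 274 (1981).
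\bibitem{Har} P. Hartman, Amer. J. Math. {\bf 86}, 705 (1964).
\bibitem{BM} H. Brezis and F. Merle, Commun. Partial Differ. Equ. {\bf 16}, 1223 (1991).
\bibitem{Her} J. Hersch, C. R. Acad. Sci. Paris A {\bf 270}, 1645 (1970).
\bibitem{CL} A. Castro and F. Larsen, JHEP {\bf 12}, 037 (2009).
\bibitem{CRT} P. T. Chru\'sciel, H. S. Reall and P. Tod, Class. Quantum Grav. {\bf 23}, 549 (2006).
\end{thebibliography}

\end{document}
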